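\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}
\title{Global existence and optimal time-decay estimates for an Oldroyd-B model with zero viscosity and zero stress diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Cauchy problem for the incompressible Oldroyd-B model with the full objective derivative, allowing the viscosity and the stress diffusion to vanish together. A nonlocal symmetrizer removes the loss of one derivative in the stress equation. We obtain global solutions, uniformly in both coefficients, for finite-energy data that are small in $\dot B^{1+d/2}_{2,1}$; no analyticity is required. In two and three dimensions we give a necessary and sufficient condition on the data for decay of order $t^{-\gamma}$, $0<\gamma\le (d+2)/4$, and we show that this range cannot be enlarged. Below the endpoint we also characterize the data for which matching lower bounds hold. The estimates cover all derivatives of the velocity and the stress, including those of highest order.
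\end{abstract}

\noindent{\bf Keywords.} Oldroyd-B model, Johnson--Segalman fluid, zero viscosity, symmetrizer, optimal time-decay estimates.

\noindent{\bf AMS Subject Classification (2020):} 35Q35, 35B40, 76A10.

\tableofcontents

\section{Introduction}

This paper concerns the following model of an incompressible viscoelastic fluid on $\R^d\times(0,\infty)$, $d\ge2$:
\begin{equation}\label{system}
\begin{cases}
\partial_tu+u\cdot\nabla u+\nabla p-\epsilon\Delta u=\kappa\dv\tau,\\
\partial_t\tau+u\cdot\nabla\tau-\mu\Delta\tau+\beta\tau=Q(\nabla u,\tau)+\alpha\D u,\\
\dv u=0,\qquad (u,\tau)|_{t=0}=(u_0,\tau_0).
\end{cases}
\end{equation}
The unknowns are the velocity $u$, the pressure $p$ and the symmetric elastic stress $\tau$. With $\D u$ and $\Omega$ the symmetric and skew-symmetric parts of $\nabla u=(\partial_ju_i)_{ij}$,
\[
Q(\nabla u,\tau)=\Omega\tau-\tau\Omega+b(\D u\,\tau+\tau\,\D u).
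\]
The numbers $\alpha,\beta,\kappa>0$ and $b\in\R$ are fixed. The viscosity $\epsilon$ and the stress diffusion $\mu$ range over $[0,M]$, where $M$ is arbitrary but fixed.

Huang, Wang, Wen and Zi \cite{HWWZ} studied \eqref{system} in two regimes: Case I, where $\mu>0$, and Case II, where $\epsilon>0$. In each case the positive coefficient is used to absorb the derivative of $u$ contained in $Q$, and the admissible size of the data depends on that coefficient. Our aim is a theory that is uniform on the whole square $[0,M]^2$ and therefore includes
\begin{itemize}
\item Case III: $\epsilon=\mu=0$ (the Maxwell or Johnson--Segalman fluid).
\end{itemize}
We first recall the closest earlier work.

\subsection*{The model with viscosity or stress diffusion}
The constitutive law is due to Oldroyd \cite{Oldroyd}. Small global solutions were constructed by Guillop\'e and Saut \cite{GS} for $\epsilon>0$, and by Elgindi and Rousset \cite{ER} and Elgindi and Liu \cite{EL} for $\epsilon=0<\mu$. Hieber, Wen and Zi \cite{HWZ} proved upper decay estimates for $\epsilon>0=\mu$.

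For small data in $H^3(\R^3)$ with bounded Fourier transform, it is shown in \cite{HWWZ} that in Cases I and II
\begin{equation}\label{old}
\|\nabla^ku(t)\|_{L^2}\lesssim(1+t)^{-\frac34-\frac k2}\quad(k\le2),\qquad
\|\nabla^k\tau(t)\|_{L^2}\lesssim(1+t)^{-\frac54-\frac k2}\quad(k\le1).
\end{equation}
Matching lower bounds are proved there when $|\hat u_0|$ is bounded below near the origin, and one more derivative is treated in Case II. Wang \cite{Wang} extended the upper bounds to $k\le3$ for $\mu>0$.

For $\epsilon>0=\mu$, Hieber, Nguyen, Niche and Perusato \cite{HNNP} expressed the rates, up to $t^{-3/4}$ for $\|u\|_{L^2}$, through the decay characters of $u_0$ and $\tau_0$. They also showed that the stress is asymptotically Newtonian. Chen, Fei, Liu and Wu \cite{CFLW1,CFLW2} obtained sharp decay characterizations in critical spaces for partially dissipative versions of the model.

\subsection*{The model without viscosity and stress diffusion}
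In Case III the usual energy estimate loses one derivative. Zi \cite{Zi} obtained global solutions and the inviscid limit in $\R^3$ for small \emph{analytic} data, and for data of finite regularity when $Q$ is omitted. The model without $Q$ in $\R^2$ is treated by Tu, Wang and Wen \cite{TWW}. Because of the same loss, the recent work of Guan and Hu \cite{GH} on the compressible model is also set in analytic spaces.

On the other hand, the symbol of the system is known to be hyperbolic at small stresses, and hyperbolicity can fail at large ones; see Joseph, Renardy and Saut \cite{JRS}. For the upper-convected law one can also exploit the deformation gradient, as Boyaval \cite{Boyaval} does in the compressible setting. Small global solutions for a related fluid with fading memory go back to Kim \cite{Kim}.

\medskip
To the best of our knowledge, two questions have remained open.
\begin{itemize}
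\item Is \eqref{system}, with general $b$, globally well-posed for small data of finite regularity in Case III, and uniformly as $(\epsilon,\mu)\to(0,0)$?
\item Which decay rates then occur, and for exactly which data?
\end{itemize}

\subsection{Main results}
We write $U=(u,\tau)$, $\|\cdot\|=\|\cdot\|_{L^2}$ and $\Lambda=\sqrt{-\Delta}$. The Leray projector is $\PP$, and $\Delta_j$, $j\in\mathbb Z$, are the homogeneous Littlewood--Paley blocks. Set
\[
s_0=1+\frac d2,\qquad \gamma_*=\frac{d+2}4,\qquad [f]=\sum_{j\in\mathbb Z}2^{js_0}\|\Delta_jf\|,\qquad
\B=\{f\in L^2:[f]<\infty\}=B^{s_0}_{2,1}.
\]
Thus $H^s\subset\B\subset H^{s_0}$ for $s>s_0$. The datum $u_0$ is always divergence free and $\tau_0$ is symmetric. All constants may depend on $d,\alpha,\beta,\kappa,b,M$, but \emph{not on $\epsilon$ or $\mu$}.

\begin{theorem}[Global existence]\label{thm1}
Let $d\ge2$. There are $c_0,C_0>0$ with the following property. Let $A\ge1$ and let $U_0\in\B$ satisfy
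\begin{equation}\label{small}
\|U_0\|\le A,\qquad [U_0]\le
\begin{cases}c_0e^{-C_0A^2},&d=2,\\ c_0A^{-4/(d-2)},&d\ge3.\end{cases}
\end{equation}
Then for every $(\epsilon,\mu)\in[0,M]^2$, problem \eqref{system} has a unique solution $U\in C([0,\infty);\B)$, and
\begin{equation}\label{bounds}
\|U(t)\|^2+\int_0^\infty\big(\|\tau\|^2+\|\nabla U\|^2\big)\,dt'\le C_A,\qquad
[U(t)]\le C_A\min\big\{[U_0],(1+t)^{-\gamma_*}\big\}.
\end{equation}
If $U_0\in H^s$ with $s>s_0$, then $U\in C([0,\infty);H^s)$ and $\|U(t)\|_{H^s}\le C_{A,s}\|U_0\|_{H^s}$. If $U'$ is the solution with coefficients $(\epsilon',\mu')\in[0,M]^2$ and data $U_0'$ satisfying \eqref{small}, then
\begin{equation}\label{stab}
\sup_{t\ge0}\|U(t)-U'(t)\|\le C_A\big(\|U_0-U_0'\|+|\epsilon-\epsilon'|+|\mu-\mu'|\big).
\end{equation}
\end{theorem}

The decay is governed by a single combination of the data and by its heat flow:
\[
a=u_0+\frac\kappa\beta\PP\dv\tau_0,\qquad \nu=\epsilon+\frac{\alpha\kappa}{2\beta},\qquad \bar u(t)=e^{\nu t\Delta}a .
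\]
We put $\|f\|_{\le\lambda}=\|\hat f\|_{L^2(|\xi|\le\lambda)}$, where the Fourier transform is unitary.

\begin{theorem}[Optimal time-decay rates]\label{thm2}
Let $d\in\{2,3\}$ and $0<\gamma\le\gamma_*$. Let $U$ be the solution of Theorem \ref{thm1}, with $U_0\in H^s$ for some $s\ge s_0$.

\noindent{\rm(i)} One has $\|u(t)\|=O(t^{-\gamma})$ as $t\to\infty$ if and only if
\begin{equation}\label{H}
\sup_{0<\lambda\le1}\lambda^{-2\gamma}\|a\|_{\le\lambda}<\infty .
\end{equation}
In this case, for all real $k\in[0,s]$ and all $t\ge0$,
\begin{equation}\label{upper}
\|\Lambda^ku(t)\|\le C(1+t)^{-\gamma-\frac k2},\qquad \|\Lambda^k\tau(t)\|\le C(1+t)^{-\gamma-\frac{k+1}2}.
\end{equation}

\noindent{\rm(ii)} Let $\gamma<\gamma_*$ and assume \eqref{H}. There is $\eta>0$ such that, for $k\in[0,s]$ and $t\ge1$,
\begin{equation}\label{profile}
\|\Lambda^k(u-\bar u)(t)\|+t^{\frac12}\big\|\Lambda^k\big(\tau-\tfrac\alpha\beta\D\bar u\big)(t)\big\|\le Ct^{-\gamma-\frac k2-\eta}.
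\end{equation}
If in addition
\begin{equation}\label{L}
\liminf_{\lambda\to0}\lambda^{-2\gamma}\|a\|_{\le\lambda}>0,
\end{equation}
then there are $c,t_0>0$ such that, for $k\in[0,s]$ and $t\ge t_0$,
\begin{equation}\label{lower}
\|\Lambda^ku(t)\|\ge ct^{-\gamma-\frac k2},\qquad \|\Lambda^k\tau(t)\|\ge ct^{-\gamma-\frac{k+1}2}.
\end{equation}
Conversely, any one of the bounds \eqref{lower} implies \eqref{L}. The constants $C,c,t_0,\eta$ may depend on $U_0$, $A$, $s$ and $\gamma$, but not on $\epsilon,\mu$.

\noindent{\rm(iii)} The exponent $\gamma_*$ cannot be increased. For each $(\epsilon,\mu)$ there are arbitrarily small Schwartz data that satisfy \eqref{H} for every $\gamma>0$, and for which $t^{\gamma_*}\|u(t)\|$ has a positive limit.
\end{theorem}

\begin{remark}
Data that are small in $H^s$ for some $s>s_0$ satisfy \eqref{small} with $A=1$. For $d=s=3$, the hypothesis $\hat U_0\in L^\infty$ of \cite{HWWZ} gives \eqref{H} with $\gamma=3/4$, and their lower bound on $|\hat u_0|$ then gives \eqref{L}. So \eqref{old} and the matching lower bounds hold for all $k\le3$, in Cases I, II and III, with a common smallness threshold and common constants. Moreover, \eqref{stab} gives the vanishing viscosity and vanishing diffusion limits at a linear rate, uniformly in time.
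\end{remark}

\begin{remark}\label{remWe}
The energy need not be small. Let $d=2$, $\kappa=1$, $\beta=1/\mathrm{We}$ and $\alpha=2\nu_p/\mathrm{We}$, where $\nu_p>0$ is fixed. Then \emph{every} $U_0\in\B$ generates a global solution for all $\epsilon,\mu\in[0,M]$, once the Weissenberg number $\mathrm{We}$ is small enough. Indeed, after the rescaling \eqref{scaling} below, the coefficients become $\epsilon/(2\nu_p)$ and $\mu/(2\nu_p)$, the $L^2$ norm of the data stays bounded as $\mathrm{We}\to0$, and $[U_0]=O(\mathrm{We})$. For $\epsilon>0=\mu$, a result of this type is due to Molinet and Talhouk \cite{MT}.
\end{remark}

\begin{remark}
We do not remove the smallness of $[U_0]$, and some restriction is to be expected in Case III. At a frozen stress $\tau$, the squared speeds of shear waves in a unit direction $n$ are the eigenvalues of
\[
\tfrac\kappa2\big((\alpha+(1+b)\,n\cdot\tau n)I+(b-1)\tau\big)
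\]
as a quadratic form on $n^\perp$, and they can be negative for large $\tau$ (cf.\ \cite{JRS}). Also, for fixed $\epsilon>0$, some of the works cited above allow rougher data than $\B$. Theorem \ref{thm1} does not contain those results.
\end{remark}

\subsection{Ingredients of the proof}
For Theorem \ref{thm1}, the obstruction is the term $Q(\nabla v,\tau)$ in the equation for a differentiated unknown $(v,\theta)$. We construct a self-adjoint operator $N_\tau$ of order zero, linear in $\tau$, such that $N_\tau\D v=Q(\nabla v,\tau)$ up to a term of order zero in $v$. This is possible because the skew part of the form $\ip{Q(\nabla v,\tau)}{\D w}$ is a null form on divergence-free fields. Replacing $\|\theta\|^2$ by $\ip\theta{(I+N_\tau)^{-1}\theta}$ in the energy then cancels the loss. The new energy is also compatible with $\mu\Delta$, which gives the uniformity in $\mu$. This construction is the main new point. We combine it with a compensating term in the manner of Kawashima \cite{Kawashima}, and apply it block by block as in Danchin \cite{Danchin}.

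For Theorem \ref{thm2}, Schonbek's Fourier splitting \cite{Schonbek} reduces all derivatives to the $L^2$ norm. As in \cite{Wang}, the top derivative of $\tau$ is reached because high frequencies decay faster. The quantity $u+\frac\kappa\beta\PP\dv\tau$ solves a forced heat equation, which lets us follow the Navier--Stokes theory. From that theory we take the comparison with the heat flow (Wiegner \cite{Wiegner}), a Gronwall argument in the plane (Zhang \cite{Zhang}), the description of two-sided heat decay (Brandolese \cite{Brandolese}), and the first nonlinear correction (Fujigaki and Miyakawa \cite{FM}).

Section \ref{sec2} constructs the energy. Section \ref{sec3} proves Theorem \ref{thm1}. Section \ref{sec4} proves parts (i) and (ii) of Theorem \ref{thm2}, and the Appendix proves part (iii).

\section{Analysis of a linearized system}\label{sec2}

The substitution
\begin{equation}\label{scaling}
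u(x,t)=\frac\beta L\,\tilde u(Lx,\beta t),\qquad \tau(x,t)=\alpha\,\tilde\tau(Lx,\beta t),\qquad L=\frac{\beta}{\sqrt{\alpha\kappa}},
\end{equation}
reduces \eqref{system} to the case $\alpha=\beta=\kappa=1$ and multiplies $\epsilon,\mu$ by $\beta/(\alpha\kappa)$. We make this reduction from now on, and we take $M\ge1$. The system reads
\begin{equation}\label{S}
\begin{cases}
\partial_tu+\PP(u\cdot\nabla u)-\epsilon\Delta u=\PP\dv\tau,\\
\partial_t\tau-\mu\Delta\tau+\tau=\D u+G,\qquad G:=Q(\nabla u,\tau)-u\cdot\nabla\tau .
\end{cases}
\end{equation}
Given a solution $U$, we consider the linear system, for $v$ divergence free and $\theta$ symmetric,
\begin{equation}\label{lin}
\begin{cases}
\partial_tv+\PP(u\cdot\nabla v)-\epsilon\Delta v-\PP\dv\theta=\PP f,\\
\partial_t\theta+u\cdot\nabla\theta-\mu\Delta\theta+\theta-\D v-Q(\nabla v,\tau)=g.
\end{cases}
\end{equation}

We write $\ip\cdot\cdot$ for the $L^2$ product. The parts of $w$ with frequencies $|\xi|\le1$ and $|\xi|>1$ are $w^\ell$ and $w^h$. The symbol of $\Delta_j$ is $\chi(2^{-j}\xi)$, with $\chi$ smooth and supported in $3/4\le|\xi|\le8/3$. For $\sigma>0$ and $r\in\{1,2\}$, let $\|w\|_{\sigma,r}=\|(2^{j\sigma}\|\Delta_jw\|)_j\|_{\ell^r}$, so that $\|w\|_{\sigma,2}\approx\|\Lambda^\sigma w\|$. By Bernstein's inequality,
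\begin{equation}\label{bern}
\|\nabla w\|_{L^\infty}\lesssim\big\||\xi|\hat w\big\|_{L^1}\lesssim[w],\qquad
\|w\|_{L^\infty}\lesssim\|w\|^{\frac2{d+2}}[w]^{\frac d{d+2}}.
\end{equation}

\subsection{Commutators and the symmetrizer}

\begin{lemma}\label{comm}
Let $w_1\in\B$.

\noindent{\rm(a)} If $T$ is a Fourier multiplier whose symbol is homogeneous of degree zero and smooth away from the origin, then $\|T(w_1\partial_kw_2)-w_1\partial_kTw_2\|\lesssim[w_1]\,\|w_2\|$ for $w_2\in H^1$.

\noindent{\rm(b)} If $w_2\in\B$, $\sigma>0$ and $r\in\{1,2\}$, then
\[
\big\|\big(2^{j\sigma}\|\Delta_j(w_1\partial_kw_2)-w_1\partial_k\Delta_jw_2\|\big)_j\big\|_{\ell^r}\le C_\sigma\big([w_1]\|w_2\|_{\sigma,r}+[w_2]\|w_1\|_{\sigma,r}\big).
\]
\end{lemma}

\begin{proof}
Let $m$ be the symbol of $T$ or of $\Delta_j$. Since $|m(\xi)|+|\xi||\nabla m(\xi)|\lesssim1$, we have $|m(\xi)-m(\xi')||\xi'|\lesssim|\xi-\xi'|$. To see this, use the mean value theorem if $|\xi-\xi'|\le|\xi'|/2$, and the boundedness of $m$ otherwise. The Fourier transform of the commutator is bounded by a constant times
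\[
\int|m(\xi)-m(\xi')|\,|\xi'|\,|\hat w_1(\xi-\xi')|\,|\hat w_2(\xi')|\,d\xi' .
\]
Young's inequality and \eqref{bern} give (a).

For (b), the region $|\xi'|\ge2^{j-3}$ contributes at most $C[w_1]\|\mathbf 1_{|\xi|\ge2^{j-3}}\hat w_2\|$ in the same way. In the other region $m(\xi')=0$, and $m(\xi)\ne0$ forces $|\xi-\xi'|\ge2^{j-3}$. Its contribution is therefore at most $C[w_2]\|\mathbf 1_{|\xi|\ge2^{j-3}}\hat w_1\|$. Finally, $\|\mathbf 1_{|\xi|\ge2^{j-3}}\hat w\|\le\sum_{i\ge j-4}\|\Delta_iw\|$, and we may sum in $j$ because $\sigma>0$.
\end{proof}

For a symmetric tensor field $\theta$, define the multipliers of order zero
\[
\G\theta=2\nabla\Delta^{-1}\PP\dv\theta,\qquad \Pi\theta=\tfrac12\big(\G\theta+(\G\theta)^\top\big).
\]
If $\dv v=0$, then $\G\D v=\nabla v$ and $\Pi\D v=\D v$. The expression $Q(\mathsf A,\zeta)$ makes sense for any matrix $\mathsf A$ in place of $\nabla u$. For a bounded symmetric tensor field $\zeta$, put
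\begin{equation}\label{n}
n_\zeta(\theta,\phi)=\ip{Q(\G\theta,\zeta)}{\phi-\tfrac12\Pi\phi}+\ip{Q(\G\phi,\zeta)}{\theta-\tfrac12\Pi\theta}.
\end{equation}
This symmetric form defines a self-adjoint operator $N_\zeta$ on symmetric tensor fields in $L^2$, with $\|N_\zeta\|\lesssim\|\zeta\|_{L^\infty}$.

The form is a finite sum of terms $\int\zeta_{ik}\,(T_1\theta)(T_2\phi)\,dx$, with $T_1,T_2$ as in Lemma \ref{comm}(a). Hence, for smooth $\zeta$, for $\phi\in H^1$ and for divergence-free $u\in\B$, integration by parts gives
\begin{gather}
\partial_k(N_\zeta\phi)=N_\zeta\partial_k\phi+N_{\partial_k\zeta}\phi,\qquad
n_{\partial_k\zeta}(\phi,\phi)=-2n_\zeta(\phi,\partial_k\phi),\label{leib}\\
|n_{u\cdot\nabla\zeta}(\phi,\phi)+2n_\zeta(\phi,u\cdot\nabla\phi)|\lesssim\|\zeta\|_{L^\infty}[u]\,\|\phi\|^2.\label{transp}
\end{gather}
In \eqref{transp} only the commutators of $T_1,T_2$ with $u\cdot\nabla$ remain, and Lemma \ref{comm}(a) bounds them.

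The next lemma is the key cancellation.

\begin{lemma}\label{null}
Let $\tau\in W^{1,\infty}$ and $\phi\in H^1$ be symmetric, and let $v\in H^1$ be divergence free. Then
\[
|n_\tau(\D v,\phi)-\ip{Q(\nabla v,\tau)}\phi|\lesssim\|\tau\|_{W^{1,\infty}}\|\nabla v\|_{H^{-1}}\|\phi\| .
\]
\end{lemma}

\begin{proof}
Put $\mathsf A=\nabla v$ and $\mathsf B=\G\phi$. Denote their symmetric parts by $D_{\mathsf A},D_{\mathsf B}$ and their skew parts by $\Omega_{\mathsf A},\Omega_{\mathsf B}$. By \eqref{n}, the difference to be estimated equals
\[
\frac12\int\big(Q(\mathsf B,\tau):D_{\mathsf A}-Q(\mathsf A,\tau):D_{\mathsf B}\big)\,dx .
\]
The terms containing $b$ cancel pointwise. The integrand that remains is
\[
\tr\big(\tau(D_{\mathsf A}\Omega_{\mathsf B}-\Omega_{\mathsf B}D_{\mathsf A}+\Omega_{\mathsf A}D_{\mathsf B}-D_{\mathsf B}\Omega_{\mathsf A})\big)=\tr\big(\tau(\mathsf{AB}-\mathsf{BA})\big).
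\]
The equality holds because the commutators of $D_{\mathsf A}$ with $D_{\mathsf B}$, and of $\Omega_{\mathsf A}$ with $\Omega_{\mathsf B}$, are skew, while $\tau$ is symmetric. The integral is clearly bounded by $C\|\tau\|_{L^\infty}\|\nabla v\|\|\phi\|$.

For a second bound, note that $\partial_k\mathsf B_{ij}=\partial_j\mathsf B_{ik}$ and $\tr\mathsf B=0$, so $\partial_j\mathsf B_{jk}=0$ (repeated indices are summed). Together with $\dv v=0$ this yields
\[
(\mathsf{AB})_{ik}=\partial_j(v_i\mathsf B_{jk}),\qquad
(\mathsf{BA})_{ik}=\partial_k(v_j\mathsf B_{ij})-\partial_j(v_j\mathsf B_{ik}).
\]
After integration by parts, the integral is bounded by $C\|\nabla\tau\|_{L^\infty}\|v\|\|\phi\|$. Apply the first bound to $v^\ell$ and the second to $v^h$, and use $\|\nabla v^\ell\|+\|v^h\|\lesssim\|\nabla v\|_{H^{-1}}$.
\end{proof}

\subsection{A Lyapunov functional}
For small $\|\tau\|_{L^\infty}$ and a small constant $\rho>0$, define
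\begin{align*}
E_\tau(v,\theta)&=\|v\|^2+\ip\theta{(I+N_\tau)^{-1}\theta}-\rho\ip\theta{(1-\Delta)^{-1}\D v},\\
\mathcal D(v,\theta)&=\|\theta\|^2+\|\nabla v\|_{H^{-1}}^2 .
\end{align*}
Then $E_\tau(v,\theta)\approx\|(v,\theta)\|^2$, and $E_\tau(v,\theta)$ is continuous in $(\tau,v,\theta)\in L^\infty\times L^2\times L^2$.

\begin{proposition}\label{lyap}
There are $\rho,\eta_0,c>0$ such that the following holds. Let $U\in C^1([0,T];H^\infty)$ solve \eqref{S} with
\begin{equation}\label{eta0}
\|U\|_{L^\infty}+[U]\le\eta_0\quad\text{on }[0,T].
\end{equation}
Let $(v,\theta)\in C([0,T];H^2)\cap C^1([0,T];L^2)$ solve \eqref{lin}. Then
\begin{equation}\label{main}
\frac d{dt}E_\tau(v,\theta)+c\,\mathcal D(v,\theta)\le2\ip fv+C\|(f,g)\|\,\mathcal D(v,\theta)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Write $q=\|\nabla v\|_{H^{-1}}$ and $\phi=(I+N_\tau)^{-1}\theta$. By \eqref{leib}, $N_\tau$ has norm $O(\eta_0)$ on both $L^2$ and $H^1$. So $\phi$ and $\theta$ have comparable norms in these spaces. We have
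\[
\frac d{dt}\ip\theta\phi=2\ip{\partial_t\theta}\phi-n_{\partial_t\tau}(\phi,\phi).
\]
Inserting \eqref{S} and \eqref{lin}, we obtain
\[
\frac d{dt}\big(\|v\|^2+\ip\theta\phi\big)+2\epsilon\|\nabla v\|^2=J_1+J_2+J_3+J_4+2\ip fv+2\ip g\phi,
\]
where
\begin{align*}
J_1&=-2\ip\theta{\D v}+2\ip{\D v+Q(\nabla v,\tau)}\phi,&
J_2&=-2\ip{u\cdot\nabla\theta}\phi+n_{u\cdot\nabla\tau}(\phi,\phi),\\
J_3&=2\mu\ip{\Delta\theta}\phi-\mu\,n_{\Delta\tau}(\phi,\phi),&
J_4&=-2\ip\theta\phi-n_{\D u-\tau+Q(\nabla u,\tau)}(\phi,\phi).
\end{align*}
Since $\theta=\phi+N_\tau\phi$, Lemma \ref{null} and \eqref{transp} give
\begin{align*}
J_1&=2\ip{Q(\nabla v,\tau)}\phi-2n_\tau(\D v,\phi)\le C\eta_0\,q\|\theta\|,\\
J_2&=2n_\tau(\phi,u\cdot\nabla\phi)+n_{u\cdot\nabla\tau}(\phi,\phi)\le C\eta_0\|\theta\|^2 .
\end{align*}
In $J_3$, the derivatives of $\tau$ cancel exactly. Indeed, by \eqref{leib},
\[
J_3=-2\mu\sum_k\big(\ip{(I+N_\tau)\partial_k\phi}{\partial_k\phi}+n_{\partial_k\tau}(\phi,\partial_k\phi)\big)+2\mu\sum_kn_{\partial_k\tau}(\phi,\partial_k\phi)\le-\mu\|\nabla\phi\|^2 .
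\]
Also $J_4\le-(2-C\eta_0)\|\theta\|^2$. With $\mathcal P=\|\theta\|^2+\epsilon\|\nabla v\|^2+\mu\|\nabla\phi\|^2$ and $\eta_0$ small, it follows that
\begin{equation}\label{e0}
\frac d{dt}\big(\|v\|^2+\ip\theta\phi\big)+\mathcal P\le C\eta_0\,q\|\theta\|+2\ip fv+C\|g\|\|\theta\| .
\end{equation}

It remains to produce dissipation for $v$. Let $Z=(1-\Delta)^{-1}\D v$, so that $\ip{\D v}Z=\|Z\|_{H^1}^2=q^2/2$. Multiplication by $u$ or $\tau$ has norm $O(\eta_0)$ on $H^{1}$ and on $H^{-1}$. The two equations of \eqref{lin} therefore give
\begin{align*}
\ip{\partial_t\theta}Z&\ge\tfrac12q^2-Cq\big(\eta_0q+\|\theta\|+\mu\|\phi\|_{H^1}+\|g\|\big),\\
\|\partial_tZ\|&\lesssim\|\partial_tv\|_{H^{-1}}\lesssim\eta_0q+\epsilon\|\nabla v\|+\|\theta\|+\|f\| .
\end{align*}
As $\epsilon,\mu\le M$, we deduce that
\begin{equation}\label{e1}
\frac d{dt}\ip\theta Z\ge\tfrac14q^2-C\mathcal P-C\|(f,g)\|(q+\|\theta\|).
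\end{equation}
Subtract $\rho$ times \eqref{e1} from \eqref{e0}. First fix $\rho$ so small that $C\rho\le1/2$ and $E_\tau\approx\|(v,\theta)\|^2$. Then take $\eta_0$ small enough to absorb $C\eta_0q\|\theta\|$. This proves \eqref{main}.
\end{proof}

\section{Global existence and uniqueness}\label{sec3}

\subsection{{\it A priori} estimates}\label{sec31}
In this subsection $\epsilon,\mu>0$, and $U_0\in H^\infty$ satisfies \eqref{small}. Then \eqref{S} is a semilinear parabolic system. The standard contraction argument gives a maximal solution $U\in C^1([0,T^*);H^\infty)$, and $T^*=\infty$ if its Sobolev norms stay bounded on bounded time intervals. Suppose that on some interval $[0,T]$
\begin{equation}\label{boot}
\|U\|_{L^\infty}+[U]+\mathbf 1_{d\ge3}\,A[U]^{\frac{d-2}4}\le\eta_1,
\end{equation}
where $\eta_1\le\eta_0$ is a small constant, independent of $A$, to be fixed below.

The pair $(v,\theta)=U$ solves \eqref{lin} with $f=g=0$. With $\omega=\mathcal D(u,\tau)^{1/2}$, Proposition \ref{lyap} gives
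\begin{equation}\label{L2}
\|U(t)\|^2+\int_0^t\omega^2\,dt'\lesssim\|U_0\|^2 .
\end{equation}
The pair $(v,\theta)=\Delta_jU$ solves \eqref{lin} with
\begin{equation}\label{fg}
f_j=u\cdot\nabla\Delta_ju-\Delta_j(u\cdot\nabla u),\qquad
g_j=\Delta_jG+u\cdot\nabla\Delta_j\tau-Q(\nabla\Delta_ju,\tau).
\end{equation}
Put $e_j=E_\tau(\Delta_jU)^{1/2}\approx\|\Delta_jU\|$, $F_j=\|(f_j,g_j)\|$ and $m_j=\min\{1,4^j\}$. Since $m_je_j^2\lesssim\mathcal D(\Delta_jU)\lesssim e_j^2$, Proposition \ref{lyap} and Lemma \ref{comm}(b) yield
\begin{equation}\label{block}
e_j'+cm_je_j\le CF_j,\qquad \big\|(2^{j\sigma}F_j)_j\big\|_{\ell^r}\le C_\sigma[U]\,\|U\|_{\sigma,r}\quad(\sigma>0).
\end{equation}
Differential inequalities of this kind are understood in the sense of distributions.

Let $Y=\sum_j2^{js_0}e_j\approx[U]$ and $W=\sum_jm_j2^{js_0}e_j$. Summing \eqref{block}, we get
\[
Y'+cW\le C_1Y^2 .
\]
For $0<\lambda\le1$, split the sum defining $Y$ at $2^j=\lambda$. This gives
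\begin{equation}\label{split}
Y\le C\lambda^{s_0}A+\lambda^{-2}W,\qquad\text{and, if $d=2$,}\qquad Y\le C\lambda\omega+\lambda^{-2}W .
\end{equation}
Let $\eta_2=c/(4C_1)$. For small $\eta_1$ we have $Y\le\eta_2$. When $Y>0$ we may thus take $\lambda^2=Y/\eta_2$.
\begin{itemize}
\item If $d\ge3$, then $C\lambda^{s_0}A\le C'AY^{(d-2)/4}\,Y\le Y/2$ by \eqref{boot}, for small $\eta_1$. Hence $Y^2\le2\eta_2W$.
\item If $d=2$, then $C\lambda\omega\le Y/2+C'\omega^2$. Hence $Y^2\le2\eta_2W+2C'\omega^2Y$.
\end{itemize}
We fix $\eta_1$ accordingly. In both cases
\begin{equation}\label{Y}
Y'+\tfrac c2W\le C\,\mathbf 1_{d=2}\,\omega^2Y .
\end{equation}
By \eqref{L2} and Gronwall's inequality,
\begin{equation}\label{Ybd}
[U(t)]\le C[U_0]\exp(C_2\mathbf 1_{d=2}A^2).
\end{equation}

Take $C_0=C_2+1$ in \eqref{small}. By \eqref{bern}, \eqref{L2} and \eqref{Ybd}, the quantity $\|U\|_{L^\infty}^{d+2}\lesssim A^2[U]^d$ and the other two terms of \eqref{boot} tend to zero with $c_0$, uniformly in $A\ge1$. For small $c_0$, the left side of \eqref{boot} is therefore at most $\eta_1/2$, both at $t=0$ and on $[0,T]$. By continuity, \eqref{boot} holds on all of $[0,T^*)$.

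Next, \eqref{block} gives $\sup_{[0,t]}e_j\le e_j(0)+C\int_0^tF_j\,dt'$. By Minkowski's and Gronwall's inequalities,
\begin{equation}\label{CL}
\Big\|\Big(2^{j\sigma}\sup_{[0,t]}\|\Delta_jU\|\Big)_j\Big\|_{\ell^r}\le C_\sigma e^{C_\sigma t}\|U_0\|_{\sigma,r}\qquad(\sigma>0,\ r\in\{1,2\}).
\end{equation}
In particular $T^*=\infty$.

Finally, let $T_0=2s_0/c$, and use the first inequality of \eqref{split} with $\lambda^2=T_0/(T_0+t)$ in \eqref{Y}. We get
\[
Y'+\frac{s_0}{T_0+t}Y\le C\omega^2Y+CA(T_0+t)^{-1-\frac{s_0}2}.
\]
Multiplying by $(T_0+t)^{s_0}$ and using \eqref{L2}, we obtain $Y\le C_A(1+t)^{-s_0/2}$. Note that $s_0/2=\gamma_*\ge1$. Since $s_0\ge2$, we also have
\begin{equation}\label{Phi}
\Phi_U:=\|\nabla U\|_{H^1}+[U]\lesssim\omega+[U],\qquad\text{so that}\qquad\int_0^\infty\Phi_U^2\,dt\le C_A .
\end{equation}
This proves \eqref{bounds} for smooth solutions.

\subsection{Stability}
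\begin{lemma}\label{lemstab}
Let $U$ be as in Section \ref{sec31}. Let $U'\in C([0,T];\B)$ be any solution of \eqref{S} with coefficients $\epsilon',\mu'\ge0$, and put $\delta=|\epsilon-\epsilon'|+|\mu-\mu'|$. Then, for $t\le T$,
\[
\|(U-U')(t)\|^2\lesssim\big(\|U_0-U_0'\|^2+\delta^2\big)\exp\Big(C\int_0^t\Phi_{U'}^2\,dt'\Big).
\]
\end{lemma}

\begin{proof}
Since $\B\subset H^2$, the difference $(v,\theta)=U-U'$ has the regularity required in Proposition \ref{lyap}. It solves \eqref{lin} with
\[
f=-v\cdot\nabla u'+(\epsilon-\epsilon')\Delta u',\qquad g=-v\cdot\nabla\tau'+Q(\nabla u',\theta)+(\mu-\mu')\Delta\tau' .
\]
Write $E$ and $\mathcal D$ for the two functionals of $(v,\theta)$. Then $\|(f,g)\|\lesssim\Phi_{U'}(E^{1/2}+\delta)$. As $d\ge2$, Sobolev's inequality gives $\|v^\ell\|_{L^4}^2\lesssim\|\Lambda^{d/4}v^\ell\|^2\le\|v^\ell\|\|\nabla v^\ell\|$. Therefore
\begin{align*}
|\ip fv|&\lesssim\|\nabla u'\|\|v^\ell\|_{L^4}^2+\|\nabla u'\|_{L^\infty}\|v\|\|v^h\|+\delta\|\nabla u'\|_{H^1}\|\nabla v\|_{H^{-1}}\\
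&\lesssim\Phi_{U'}(E^{1/2}+\delta)\,\mathcal D^{1/2}.
\end{align*}
Now \eqref{main} gives $E'\le C\Phi_{U'}^2(E+\delta^2)$, and Gronwall's inequality applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Let $U^n$ be the smooth solution with data $\hat U_0^n=\mathbf 1_{|\xi|\le n}\hat U_0$ and coefficients $\max\{\epsilon,1/n\}$, $\max\{\mu,1/n\}$. These data satisfy \eqref{small}. By Lemma \ref{lemstab} and \eqref{Phi}, $(U^n)$ is a Cauchy sequence in $C_b([0,\infty);L^2)$. It is bounded in $\B$, so by interpolation it converges in $H^1\cap L^\infty$, uniformly in time. The limit $U$ solves \eqref{S}.

By Fatou's lemma, $U$ satisfies \eqref{bounds}, \eqref{L2} and \eqref{CL}. Estimate \eqref{CL} shows that the tails of the dyadic sums are small, locally uniformly in time. Hence $U\in C([0,\infty);\B)$, and $U\in C([0,\infty);H^s)$ if $U_0\in H^s$. For fixed $j$, the functions $e_j$ and $F_j$ of $U^n$ converge uniformly to those of $U$. So \emph{\eqref{block} also holds for $U$.}

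If $U'\in C([0,T];\B)$ is any solution with the same data and coefficients as $U$, Lemma \ref{lemstab} shows that $U^n\to U'$. Thus $U'=U$. Estimate \eqref{stab} follows from the same lemma on letting $n\to\infty$. The uniform $H^s$ bound is the case $\sigma=0$ of Lemma \ref{deriv} below, whose proof uses only what has just been established. \qed

\section{Decay estimates for the nonlinear system}\label{sec4}

From now on, constants may also depend on $A$, $s$ and the decay exponents. For $\sigma\ge0$ put
\[
X_\sigma(t)=\|U_0\|_{H^s}+\sup_{0\le t'\le t}(1+t')^\sigma\|U(t')\|,\qquad X_\sigma=\sup_{t\ge0}X_\sigma(t).
\]
By \eqref{L2}, $X_0\lesssim\|U_0\|_{H^s}$. By \eqref{bounds} and \eqref{bern},
\begin{equation}\label{lip}
[U(t)]\lesssim(1+t)^{-1},\qquad\|U(t)\|_{L^\infty}\lesssim(1+t)^{-1/2}.
\end{equation}

\subsection{Upper time-decay estimates}

\noindent{\bf Step 1: Reduction to the $L^2$ norm.}

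\begin{lemma}\label{deriv}
Let $d\ge2$, $\sigma\ge0$ and $0\le k\le s$. Then
\begin{gather}
\|\Lambda^kU(t)\|+(1+t)^{\frac12}\|\Lambda^k\tau(t)\|\lesssim X_\sigma(t)(1+t)^{-\sigma-\frac k2},\label{d1}\\
\|\Lambda^kU^h(t)\|+\|\Lambda^{k+\frac32}U^\ell(t)\|+\|\Lambda^k(\tau-\D u)^\ell(t)\|\lesssim X_\sigma(t)(1+t)^{-\sigma-\frac k2-\frac34}.\label{d2}
\end{gather}
\end{lemma}

\begin{proof}
\emph{The bound on $U$.} Let $y=\|(2^{js}e_j)_j\|_{\ell^2}\approx\|\Lambda^sU\|$, and let $c,C$ be the constants of \eqref{block}. By \eqref{block} and \eqref{lip}, there is $K_0$ such that
\begin{equation}\label{K0}
C\|(2^{js}F_j)_j\|_{\ell^2}\le K_0(1+t)^{-1}y .
\end{equation}
Let $K=K_0+\sigma+s/2+1$ and $w(t)=(K/c+t)^K$, so that $w'/w\le c$. Then \eqref{block} gives
\[
(we_j)'\le w'e_j\,\mathbf 1_{\{c4^j<w'/w\}}+CwF_j .
\]
The indicator restricts us to $4^j\lesssim(1+t)^{-1}$. Integrating and taking the weighted $\ell^2$ norm, we find
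\[
w(t)y(t)\le w(0)y(0)+C'\int_0^tX_\sigma(t')(1+t')^{K_0}dt'+\int_0^t\frac{K_0}{1+t'}\,w y\,dt' .
\]
Gronwall's inequality gives $wy\lesssim X_\sigma(t)(1+t)^{K_0+1}$, that is, $y\lesssim X_\sigma(t)(1+t)^{-\sigma-s/2}$. Interpolation with $L^2$ proves the bound on $U$ in \eqref{d1}.

\emph{The first two terms of \eqref{d2}.} By \eqref{block},
\[
e_j(t)\le e^{-cm_jt/2}e_j(t/2)+C\int_{t/2}^te^{-cm_j(t-t')}F_j(t')\,dt' .
\]
Since $m_j^{3/4}e^{-cm_jt}\lesssim(1+t)^{-3/4}$, inequality \eqref{K0} yields
\begin{align*}
\|(m_j^{3/4}2^{js}e_j(t))_j\|_{\ell^2}&\lesssim(1+t)^{-\frac34}y(t/2)+\int_{t/2}^t(1+t-t')^{-\frac34}\frac{y(t')}{1+t'}\,dt'\\
&\lesssim X_\sigma(t)(1+t)^{-\sigma-\frac s2-\frac34}.
\end{align*}
The left side is comparable to $\|\Lambda^sU^h\|+\|\Lambda^{s+3/2}U^\ell\|$. This bounds $U^h$ for all $k\le s$. Interpolating with $L^2$, we also get
\begin{equation}\label{lowall}
\|\Lambda^kU^\ell(t)\|\lesssim X_\sigma(t)(1+t)^{-\sigma-\frac k2},\qquad0\le k\le s+\tfrac32 .
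\end{equation}

\emph{The stress.} The function $\psi=(\tau-\D u)^\ell$ solves
\[
\partial_t\psi+\psi=\big(\mu\Delta\tau-\D(\epsilon\Delta u+\PP\dv\tau)\big)^\ell+\big(G+\D\PP(u\cdot\nabla u)\big)^\ell .
\]
The $\dot H^k$ norm of the first group is at most $C\|\Lambda^{k+3/2}U^\ell\|$. For the second group, we claim that
\begin{equation}\label{nl}
\|\Lambda^k(u\cdot\nabla u,G)^\ell\|\lesssim X_\sigma(t)(1+t)^{-\sigma-\frac k2-1},\qquad 0\le k\le s.
\end{equation}
For $k=0$, the left side is at most $C[U]\|U\|$, and \eqref{lip} applies. For $k=s$, \eqref{fg} gives $\|\Delta_j(u\cdot\nabla u,G)\|\lesssim\|U\|_{L^\infty}2^je_j+F_j$, and only $j\le0$ matters. The left side is then at most a constant times
\[
\|U\|_{L^\infty}\big(\|\Lambda^{s+1}U^\ell\|+\|\Lambda^sU^h\|\big)+[U]\,y,
\]
which has the required decay. Interpolation gives \eqref{nl} for the remaining $k$.

Integrating the equation for $\psi$ now completes the proof of \eqref{d2}. The bound on $\tau$ in \eqref{d1} follows from $\tau=\tau^h+\psi+\D u^\ell$, \eqref{d2} and \eqref{lowall}.
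\end{proof}

\noindent{\bf Step 2: Comparison with the heat flow at low frequencies.}

In the rest of the paper $d\in\{2,3\}$, so that $1\le\gamma_*<3/2$. In our units $\nu=\epsilon+\frac12$. By \eqref{S}, the field $z=u+\PP\dv\tau$ satisfies
\[
\partial_tz-\nu\Delta z=-\PP\dv H+(\mu-\nu)\Delta\PP\dv\tau,\qquad H:=u\otimes u-G,\qquad z(0)=a .
\]
Duhamel's formula gives
\begin{equation}\label{duh}
u(t)-\bar u(t)=-\int_0^te^{\nu(t-t')\Delta}\PP\dv H(t')\,dt'+R(t),
\end{equation}
where, for $0<\lambda\le1$,
\begin{equation}\label{R}
\|R(t)\|_{\le\lambda}\lesssim\lambda\|\tau(t)\|+\lambda^3\int_0^t\|\tau\|\,dt' .
\end{equation}
We shall use two bounds on the source:
\begin{equation}\label{Hb}
\|H\|_{L^1}\lesssim\|U\|\|U\|_{H^1},\qquad\sup_{|\xi|\le1}|\widehat{\dv H}(\xi)|\lesssim\|u\cdot\nabla u\|_{L^1}+\|G\|_{L^1}\lesssim\|U\|\|\nabla U\| .
\end{equation}
Define $\sigma^+=2\sigma$ for $0<\sigma<1/2$, and $\sigma^+=\gamma_*$ for $\sigma>1/2$.

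\begin{lemma}\label{lowfreq}
Let $\sigma>0$, $\sigma\ne1/2$ and $X_\sigma<\infty$. If $K\ge1$ and $\lambda=K(1+t)^{-1/2}\le1$, then
\[
\|u(t)-\bar u(t)\|_{\le\lambda}\le CK^3(X_\sigma+X_\sigma^2)(1+t)^{-\sigma^+},
\]
with $C$ independent of $K$.
\end{lemma}

\begin{proof}
By \eqref{Hb} and \eqref{d1}, the integral in \eqref{duh} contributes at most
\[
C\lambda^{1+\frac d2}X_\sigma^2\int_0^t(1+t')^{-2\sigma}dt'\lesssim K^3X_\sigma^2(1+t)^{-\sigma^+}.
\]
Since $\|\tau(t)\|\lesssim X_\sigma(1+t)^{-\sigma-1/2}$, the right side of \eqref{R} is at most $CK^3X_\sigma(1+t)^{-\min\{1+\sigma,3/2\}}$. Finally, $\min\{1+\sigma,3/2\}\ge\sigma^+$.
\end{proof}

\noindent{\bf Step 3: Decay of the $L^2$ norm.}

\begin{lemma}\label{L2decay}
Let $0<\gamma\le\gamma_*$ and assume \eqref{H}. Put $I=\|U_0\|_{H^s}+\sup_{0<\lambda\le1}\lambda^{-2\gamma}\|a\|_{\le\lambda}$. Then $X_\gamma\lesssim I+I^4$.
\end{lemma}

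\begin{proof}
Fix $\sigma\in(0,\gamma]$. Let $K\ge1$, $\lambda(t)=K(1+t)^{-1/2}$ and $t\ge K^2$. By \eqref{d1},
\[
\|U\|\le\|u\|_{\le\lambda}+\lambda^{-1}\|\nabla u\|+\|\tau\|\le\|u\|_{\le\lambda}+CK^{-1}X_\sigma(t)(1+t)^{-\sigma},
\]
with $C$ independent of $K$. Fix $K\ge2C$. We use \eqref{L2} for times below $K^2$, and $\|\bar u\|_{\le\lambda}\le I\lambda^{2\sigma}$ for later times. After absorbing the last term, we obtain
\begin{equation}\label{absorb}
X_\sigma(t)\lesssim I+\sup_{K^2\le t'\le t}(1+t')^\sigma\|(u-\bar u)(t')\|_{\le\lambda(t')} .
\end{equation}

First take $\sigma=\min\{\gamma,1/3\}$. By \eqref{R} and \eqref{d1} with exponent zero, $\|R(t)\|_{\le\lambda}\lesssim I(1+t)^{-1}$. By the second bound in \eqref{Hb} and the Cauchy--Schwarz inequality, the integral in \eqref{duh} contributes at most
\[
C\lambda^{\frac d2}\int_0^t\|U\|\|\nabla U\|\,dt'\lesssim(1+t)^{-\sigma}\Big(\int_0^tX_\sigma(t')^2\|\nabla U\|^2dt'\Big)^{\frac12}.
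\]
Thus $X_\sigma(t)^2\lesssim I^2+\int_0^tX_\sigma(t')^2\|\nabla U\|^2dt'$. Gronwall's inequality and \eqref{bounds} give $X_\sigma\lesssim I$.

If $\gamma>1/3$, apply Lemma \ref{lowfreq} with exponent $1/3$ in \eqref{absorb}. This gives $X_{\min\{\gamma,2/3\}}\lesssim I+I^2$. If $\gamma>2/3$, apply it once more with exponent $2/3$. Since $(2/3)^+=\gamma_*$, we get $X_\gamma\lesssim I+I^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
Lemmas \ref{deriv} and \ref{L2decay} show that \eqref{H} implies \eqref{upper}.

Conversely, suppose that $\|u(t)\|=O(t^{-\gamma})$. If $X_\sigma<\infty$, then $\|\tau\|=O(t^{-\sigma-1/2})$ by \eqref{d1}, so $X_{\min\{\gamma,\sigma+1/2\}}<\infty$. Starting from $\sigma=0$, we reach $X_\gamma<\infty$ in finitely many steps. Put
\begin{equation}\label{sigma}
\sigma=\gamma\quad\text{if }\gamma\ne\tfrac12,\qquad\sigma=\tfrac13\quad\text{if }\gamma=\tfrac12 .
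\end{equation}
Then $X_\sigma<\infty$ and $\sigma^+\ge\gamma$, with strict inequality when $\gamma<\gamma_*$. For $\lambda=(1+t)^{-1/2}$, Lemma \ref{lowfreq} gives
\[
e^{-\nu}\|a\|_{\le\lambda}\le\|\bar u(t)\|_{\le\lambda}\le\|u(t)\|+C(1+t)^{-\sigma^+}\le C\lambda^{2\gamma}.
\]
This is \eqref{H}.
\end{proof}

\subsection{Lower time-decay estimates}
Assume \eqref{H}, and recall that $\frac12\le\nu\le M+\frac12$. Summing over dyadic shells gives, for every $k\ge0$ and $t\ge1$,
\begin{equation}\label{heat}
\|\Lambda^k\bar u(t)\|\le C_kt^{-\gamma-\frac k2},\qquad\|\Lambda^k\bar u^h(t)\|\le C_ke^{-t/4}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
\emph{The profile.} Let $\sigma$ be as in \eqref{sigma}, and put $\eta'=(\sigma^+-\gamma)/4\in(0,1/2)$. Apply Lemma \ref{lowfreq} with $K=(1+t)^{\eta'}$. By \eqref{upper} and \eqref{heat}, for $t\ge1$,
\[
\|u-\bar u\|\le\|u-\bar u\|_{\le\lambda}+\lambda^{-1}\|\nabla(u-\bar u)\|\lesssim K^3t^{-\sigma^+}+K^{-1}t^{-\gamma}\lesssim t^{-\gamma-\eta'}.
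\]
Interpolate this with the bounds \eqref{lowall} and \eqref{heat} at order $s+3/2$. With $\eta=\eta'/(2s+3)$, we obtain
\[
\|\Lambda^k(u-\bar u)^\ell\|\lesssim t^{-\gamma-\frac k2-\eta},\qquad0\le k\le s+1 .
\]
Now write
\[
u-\bar u=(u-\bar u)^\ell+u^h-\bar u^h,\qquad
\tau-\D\bar u=\D(u-\bar u)^\ell+(\tau-\D u)^\ell+\tau^h-\D\bar u^h .
\]
Since $\eta<1/4$, estimates \eqref{d2} and \eqref{heat} give \eqref{profile}.

\emph{The lower bounds.} We have $\|\Lambda^k\D\bar u\|=2^{-1/2}\|\Lambda^{k+1}\bar u\|$. By \eqref{profile}, it therefore suffices to show that, for each fixed $k\ge0$, condition \eqref{L} is equivalent to
\begin{equation}\label{heatlow}
\|\Lambda^k\bar u(t)\|\gtrsim t^{-\gamma-\frac k2}\quad\text{for large }t .
\end{equation}
Suppose that $\|a\|_{\le\lambda}\ge c_1\lambda^{2\gamma}$ for small $\lambda$. By \eqref{H}, there is $\vartheta\in(0,1)$ with $\|a\|_{\le\vartheta\lambda}\le\frac12c_1\lambda^{2\gamma}$. Taking $\lambda=t^{-1/2}$ and keeping only the shell $\vartheta\lambda\le|\xi|\le\lambda$, we get
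\[
\|\Lambda^k\bar u(t)\|\ge\tfrac12c_1e^{-\nu}\vartheta^kt^{-\gamma-\frac k2},
\]
which is \eqref{heatlow}. Conversely, for $\lambda=Kt^{-1/2}$, \eqref{heat} gives
\[
\|\Lambda^k\bar u(t)\|\le\lambda^k\|a\|_{\le\lambda}+\lambda^{-1}\|\Lambda^{k+1}\bar u(t)\|\le\lambda^k\|a\|_{\le\lambda}+CK^{-1}t^{-\gamma-\frac k2}.
\]
If \eqref{heatlow} holds, a large fixed $K$ yields \eqref{L}.
\end{proof}

\section{Appendix}\label{sec5}

\subsection{The endpoint rate}
We keep the units of \eqref{S}. Let $\Gamma_t$ be the kernel of $e^{t\Delta}$.

\begin{theorem}\label{endpoint}
Let $d\in\{2,3\}$, and assume \eqref{small} and \eqref{H} with $\gamma=\gamma_*$. Then the matrix
\[
\mathcal M=\int_0^\infty\!\!\int_{\R^d}\big(u\otimes u-Q(\nabla u,\tau)\big)\,dx\,dt
\]
is well defined, and
\[
\lim_{t\to\infty}t^{\gamma_*}\big\|u(t)-\bar u(t)+\PP\dv(\mathcal M\Gamma_{\nu t})\big\|=0 .
\]
\end{theorem}

\begin{proof}
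By \eqref{upper} and \eqref{Hb}, $H\in L^1(\R^d\times(0,\infty))$. Its integral is $\mathcal M$, because $\int u\cdot\nabla\tau\,dx=0$. Let $r(t)$ be the field inside the norm, and let $\lambda=Kt^{-1/2}$ with $K$ fixed.

Since $\|\nabla r(t)\|\lesssim t^{-\gamma_*-1/2}$, the frequencies $|\xi|>\lambda$ contribute at most $CK^{-1}t^{-\gamma_*}$. On $|\xi|\le\lambda$ we use \eqref{duh}. By \eqref{R}, $\|R(t)\|_{\le\lambda}\lesssim K^3t^{-3/2}=o(t^{-\gamma_*})$. With $\xi=\zeta/\sqrt t$, dominated convergence gives
\[
\int_0^te^{-\nu|\zeta|^2(1-t'/t)}\hat H\big(\zeta/\sqrt t,t'\big)\,dt'\longrightarrow(2\pi)^{-d/2}e^{-\nu|\zeta|^2}\mathcal M ,
\]
pointwise and boundedly in $\zeta$, hence in $L^2(|\zeta|\le K)$. The divergence and the change of variables together produce the factor $t^{-1/2-d/4}=t^{-\gamma_*}$. So $\|r(t)\|_{\le\lambda}=o(t^{-\gamma_*})$. Letting $K\to\infty$ finishes the proof.
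\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(iii)]
The quantity $t^{\gamma_*}\|\PP\dv(\mathcal M\Gamma_{\nu t})\|$ does not depend on $t$. It vanishes only if $\mathcal M\xi$ is parallel to $\xi$ for all $\xi$, that is, only if $\mathcal M$ is a multiple of the identity. It therefore suffices to find data for which $\hat a$ vanishes near the origin and $\mathcal M_{11}\ne\mathcal M_{22}$.

Let $\varphi\ne0$ be real, with $\hat\varphi\in C_c^\infty$ supported in $\{0<|\xi|\le\varrho,\ |\xi_1|\le|\xi_2|/2\}$. Put $v_0=(\partial_2\varphi,-\partial_1\varphi)$, with third component zero if $d=3$. Take $U_0=\delta(v_0,0)$ with $\delta>0$ small, and $A=1$. Let $V=(v,\theta)$ solve the linearization of \eqref{S} at zero, with data $(v_0,0)$.

By \eqref{bounds} and Lemmas \ref{deriv} and \ref{L2decay}, uniformly for small $\delta$,
\[
[U(t)]\lesssim\delta,\qquad\|U(t)\|_{H^2}\lesssim\delta(1+t)^{-\gamma_*}.
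\]
The difference $\delta^{-1}U-V$ solves the linearized system with zero data and a source of $L^2$ norm at most $C\delta^{-1}[U]\|U\|\lesssim\delta$. By the energy inequality it tends to zero in $L^2$ for each $t$, and by interpolation also in $H^1$. Dominated convergence gives
\[
\delta^{-2}\mathcal M\longrightarrow\mathcal M^0:=\int_0^\infty\!\!\int_{\R^d}\big(v\otimes v-Q(\nabla v,\theta)\big)\,dx\,dt\qquad(\delta\to0),
\]
and $S:=\int_0^\infty\|v\|^2dt$ is finite and positive.

The Fourier transforms of $v$ and $\PP\dv\theta$ solve a $2\times2$ system with scalar coefficients, and $\theta(0)=0$. So $\hat v(\xi,t)$ is a scalar multiple of $\hat v_0(\xi)$. Hence $|\hat v_2|\le|\hat v_1|/2$, and $\|v_1\|^2-\|v_2\|^2\ge\frac35\|v\|^2$. The equation for $\theta$ gives
\[
\int_0^\infty\|\theta\|^2dt\le\int_0^\infty\|\nabla v\|^2dt\le\varrho^2S .
\]
Consequently $\mathcal M^0_{11}-\mathcal M^0_{22}\ge(\frac35-C\varrho^2)S$, where $C$ depends only on $b$ and $d$. Choosing first $\varrho$ and then $\delta$ small, we obtain $\mathcal M_{11}>\mathcal M_{22}$.
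\end{proof}

\end{document}
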